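\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Vol}{Vol}

\title{Cartan-Hadamard manifolds, integral curvature decay\\ and gap theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We first show that a Cartan-Hadamard $n$-manifold is Euclidean if its total scalar curvature on balls of radius $r$ is $o(r^{n-2})$ along some sequence of radii tending to infinity. We then reach the same conclusion, with no assumption on volume growth, when the $L^p$-average of the scalar curvature on such balls is $o(r^{-2})$ for some $p>1$. This removes the pointwise decay hypothesis from the gap theorems of Mok-Siu-Yau and Greene-Wu. Both rates are sharp, and the second statement fails for every $p<1$. Its borderline case $p=1$ is obtained only under additional assumptions.
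\end{abstract}

\section{Introduction}

A recurring phenomenon in the geometry of open manifolds is that curvature of a fixed sign cannot decay too quickly without vanishing altogether. Results of this type are known as {\em gap theorems}. The subject goes back to the work of Siu-Yau \cite{sy} and Mok-Siu-Yau \cite{msy}, where it is shown that a complete simply connected K\"ahler manifold of complex dimension at least $2$ is flat, if its sectional curvature satisfies
$$-\frac{C}{(1+r)^{2+\gamma}}\leq K\leq 0$$
for some $\gamma>0$, with $r$ the distance to a base point. In 1982, Greene and Wu \cite{gw} discovered that the phenomenon is Riemannian: the same holds for any {\em Cartan-Hadamard manifold}, i.e. a complete simply connected manifold with $K\leq 0$, of dimension at least $3$. See \cite{bgs,ks,gpz,ses} for refinements and other approaches.

These theorems ask for the curvature to be small at every distant point. For K\"ahler manifolds of nonnegative bisectional curvature, much less is needed. Ni \cite{ni} proved in 2012 that such a complete open manifold is flat once the {\em average} of its scalar curvature on balls of radius $r$ is $o(r^{-2})$. We are interested in the corresponding problem on the nonpositive side. Writing $S$ for the absolute value of the scalar curvature and fixing a base point $o$, there are two natural scale invariant quantities:
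$$\mathcal{T}(r):=r^{2-n}\int_{B(o,r)}S \qquad\text{and}\qquad \mathcal{A}_p(r):=r^2\Big(\fint_{B(o,r)}S^p\Big)^{1/p}.$$
The first has the normalization of the Cohn-Vossen type inequalities (see \cite{pet}), and $\mathcal{A}_1$ is the quantity in Ni's theorem.

\begin{question}[Gap question under integral decay]\label{q}
Suppose $M$ is a Cartan-Hadamard manifold. Does $\mathcal{T}(r)\rightarrow 0$ force $M$ to be flat? For which exponents $p$ does $\mathcal{A}_p(r)\rightarrow 0$ do so?
\end{question}

The usual comparison theory for integral curvature bounds, due to Petersen-Wei \cite{pw}, requires $p>\frac n2$. Moreover, balls in a Cartan-Hadamard manifold can have arbitrarily large volume and need not satisfy any doubling condition, so a small average leaves room for a great deal of curvature.

In this paper, we answer the first part of Question~\ref{q} completely, and the second part for all $p\neq 1$. To our knowledge, neither answer was available in general dimension.

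\vskip0.4cm
\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Conventions:} Throughout, $M$ is a smooth Cartan-Hadamard manifold of dimension $n\geq 2$ and $o\in M$ is a base point. Balls are open, $\omega_n$ is the volume of the Euclidean unit ball and $\fint$ denotes an average. No lower curvature bound is assumed.}}
\vskip0.4cm

Our results are quantitative. They are phrased in terms of the {\em asymptotic volume ratio}
$$\Theta_\infty:=\lim_{r\rightarrow\infty}\frac{\Vol B(o,r)}{\omega_nr^n}\in[1,\infty],$$
which equals $1$ only for $\mathbb{R}^n$.

\begin{theorem}\label{introtot}(Corollary~\ref{tot})
For every $\delta>0$ there is $\epsilon=\epsilon(n,\delta)>0$, such that
$$\liminf_{r\rightarrow\infty}\mathcal{T}(r)<\epsilon\quad\Longrightarrow\quad \Theta_\infty\leq 1+\delta.$$
In particular, if $\liminf_{r\rightarrow\infty}\mathcal{T}(r)=0$, then $M$ is isometric to $\mathbb{R}^n$.
\end{theorem}

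This comes from a local statement, Theorem~\ref{reg}. An $L^1$-bound on curvature gives no direct control of the Jacobian of the exponential map, but it does control the norm of its differential, and hence the images of most line segments. Kirszbraun's theorem then lets us replace the exponential map by a Lipschitz map which still covers a ball.

The averaged problem is harder, since we no longer know that the total curvature of a ball is small.

\begin{theorem}\label{introavg}(Theorem~\ref{avg})
For every $p>1$ and $\delta>0$ there is $\epsilon=\epsilon(n,p,\delta)>0$, such that
$$\limsup_{r\rightarrow\infty}\mathcal{A}_p(r)<\epsilon\quad\Longrightarrow\quad \Theta_\infty\leq 1+\delta.$$
In particular, if
$$\Big(\fint_{B(o,r)}S^p\Big)^{1/p}=o(r^{-2})$$
for some $p>1$, then $M$ is isometric to $\mathbb{R}^n$.
\end{theorem}

For the proof, we consider the {\em flat radius} $\rho(x)$, the largest scale at which volumes near $x$ are almost Euclidean. We show that either there is a definite amount of curvature near $x$ at this scale, or the geodesics from $x$ reach a region of much smaller flat radius as often as they would reach a tube of codimension $2$. The invariance of the Liouville measure allows us to add up these alternatives without a covering lemma. The outcome is the Hardy type inequality
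$$\int_M\rho^{-2p}\leq C\int_MS^p,$$
together with a localized version of it (Theorem~\ref{hardy}).

\begin{remark}
The examples in Section~\ref{s4} show that boundedness of $\mathcal{T}$ or $\mathcal{A}_p$ does not imply flatness, and that Theorem~\ref{introavg} is false for every $0<p<1$. The threshold exponent in Question~\ref{q} is therefore $1$ in all dimensions.
\end{remark}

We do not settle the averaged problem at the threshold itself. What we obtain there is the following.

\begin{corollary}(Corollary~\ref{end})
Suppose $\mathcal{A}_1(r)\rightarrow 0$. Then, $M$ is flat in each of the following cases:

(1) $\Theta_\infty<\infty$;

(2) $S$ grows at most polynomially and $\mathcal{A}_1(r)=O(r^{-\gamma})$ for some $\gamma>0$;

(3) $n\leq 3$.
\end{corollary}

\begin{question}
Is there a non-flat Cartan-Hadamard manifold of dimension $n\geq 4$ with $\mathcal{A}_1(r)\rightarrow 0$?
\end{question}

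\vskip0.4cm

Section~\ref{s2} contains the comparison geometry we need, and Section~\ref{s3} the tools from integral geometry and Lipschitz extension. The examples are described in Section~\ref{s4}. We prove Theorem~\ref{introtot} in Section~\ref{s5} and Theorem~\ref{introavg} in Section~\ref{s6}. Section~\ref{s7} deals with the exponent $p=1$.

\section{Cartan-Hadamard manifolds and volume ratio}\label{s2}

We begin with some standard facts, for which we refer to \cite{bgs,bh}.

\subsection{Comparison geometry}

For any $x\in M$, the map $\exp_x:T_xM\rightarrow M$ is a diffeomorphism and its inverse $\log_x$ is $1$-Lipschitz. By the convexity of the distance function,
\begin{equation}\label{convex}
d(\exp_xtv,\exp_xtw)\leq t\ d(\exp_xv,\exp_xw)\qquad\text{for }0\leq t\leq 1.
\end{equation}
We denote the operator norm and the Jacobian of $d_v\exp_x$ by $\sigma_x(v)$ and $\theta_x(v)$, respectively. All the singular values of $d_v\exp_x$ are at least $1$, and therefore
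\begin{equation}\label{st}
1\leq\sigma_x\leq\theta_x.
\end{equation}
The Lebesgue measure of a set $E\subset T_xM$ is written as $|E|$.

\begin{proposition}
The volume ratio $\Theta(x,r):=\Vol B(x,r)/\omega_nr^n$ has the following properties:

(1) $\Theta(x,r)\geq 1$, and it is nondecreasing in $r$.

(2) Its limit $\Theta_\infty$ as $r\rightarrow\infty$ does not depend on $x$.

(3) If $\Theta_\infty=1$, then $M$ is isometric to $\mathbb{R}^n$.
\end{proposition}

\begin{proof}
The lower bound follows from (\ref{st}). By (\ref{convex}), there is a $t$-Lipschitz map from $B(x,r)$ onto $B(x,tr)$, which gives the monotonicity. For (2), use $B(x,r)\subset B(y,r+d(x,y))$. If $\Theta_\infty=1$, then $\theta_x\equiv 1$, so all the singular values are $1$ and $\exp_x$ is an isometry.
\end{proof}

\subsection{Jacobi fields and scalar curvature}

For a unit vector $u$, the operator $R(\cdot,u)u$ is nonpositive and its trace is at least $-S$. Hence, its norm is at most $S$. The next lemma is the only place where the scalar curvature enters the proofs of the two main theorems.

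\begin{lemma}\label{jacobi}
Let $D\subset T_xM$ be a ball centered at $0$, and let $G\subset D$ be open and star-shaped about $0$. Then,
$$\frac{1}{|D|}\int_G(\sigma_x-1)\ dv\leq\frac{1}{n\omega_n}\int_{\exp_xG}S(y)\ d(x,y)^{2-n}\ dy.$$
\end{lemma}

\begin{proof}
For unit vectors $u,w\in T_xM$, consider the Jacobi field $J(t)=d_{tu}\exp_x(tw)$ along $c(t)=\exp_xtu$. In a parallel frame, we have
$$J(t)=tw-\int_0^t(t-s)\ R(J(s),c'(s))c'(s)\ ds.$$
We use $|J(s)|\leq s\,\sigma_x(su)$, divide by $t$ and maximize over $w$. Together with (\ref{st}), this yields
$$\sigma_x(tu)-1\leq\int_0^tS(c(s))\ \theta_x(su)\ s\ ds.$$
Let $R$ be the radius of $D$ and write $G=\{tu:0\leq t<\ell(u)\}$. Integrating in polar coordinates,
$$\int_G(\sigma_x-1)\ dv\leq\frac{R^n}{n}\int_{\mathbb{S}^{n-1}}\int_0^{\ell(u)}S(\exp_xsu)\ s^{2-n}\ \theta_x(su)s^{n-1}\ ds\ du.$$
Since $\theta_x(su)s^{n-1}ds\,du$ is the volume element of $M$, the claim follows.
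\end{proof}

\section{Elements from integral geometry and Lipschitz extension}\label{s3}

We need two averaging formulas and one extension theorem. The first formula expresses that the time-one map of the geodesic flow on $TM$ preserves both the Liouville measure and the length of vectors.

\begin{theorem}[Liouville]\label{liou}
For any Borel function $F:M\times[0,\infty)\rightarrow[0,\infty]$,
$$\int_M\int_{T_xM}F(\exp_xv,|v|)\ dv\ dx=\int_M\int_{T_yM}F(y,|w|)\ dw\ dy.$$
\end{theorem}

The second is the Euclidean case of the segment inequality of Cheeger-Colding \cite{cc}. Integrals over a segment $[v,w]$ are taken with respect to arc length.

\begin{lemma}\label{seg}
If $D\subset\mathbb{R}^n$ is a ball of radius $R$ and $f\geq0$ is a Borel function on $D$, then
$$\fint_{D\times D}\Big(\int_{[v,w]}f\Big)\ dv\ dw\leq 2^{n+1}R\fint_Df.$$
\end{lemma}

\begin{proof}
The inner integral is at most $2R\int_0^1f((1-t)v+tw)\,dt$. For $t\geq\frac12$ we average in $w$ first, and for $t\leq\frac12$ in $v$ first. In both cases, a change of variables bounds the average by $2^n\fint_Df$.
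\end{proof}

\begin{theorem}[Lang-Schroeder 97 \cite{ls}]\label{kirs}
Any $L$-Lipschitz map from a subset of $\mathbb{R}^n$ to a Cartan-Hadamard manifold extends to an $L$-Lipschitz map on $\mathbb{R}^n$.
\end{theorem}

\section{Model examples}\label{s4}

Two families of examples mark the limits of what can be proved. Both are built from metrics $dr^2+f(r)^2g_{\mathbb{S}^{m-1}}$ on $\mathbb{R}^m$, where $f$ is smooth and convex, with $f(r)=r$ near $0$. The radial and tangential sectional curvatures are $-f''/f$ and $(1-f'^2)/f^2$, so these are Cartan-Hadamard metrics.

\subsection{Quadratic curvature decay}

Let $m=n$ and let $f$ be a convex smoothing of $\max\{r,r^k\}$, where $k>1$. Then, $S=O(r^{-2})$ and $\Vol B(o,r)$ is comparable to $r^{k(n-1)+1}$ for large $r$. Given $p$, we can choose $k$ with $k(n-1)+1>2p$. This gives a non-flat manifold on which $\mathcal{A}_p$ is bounded.

\subsection{Curvature concentrated in codimension two}

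Let $m=2$ and let $f$ be a convex smoothing of $\max\{r,2r-1\}$. The resulting surface $\Sigma$ is non-flat, but it is flat outside a compact set. On $M=\Sigma\times\mathbb{R}^{n-2}$ and for large $r$, the quantities $\Vol B(o,r)$ and $\int_{B(o,r)}S^p$ are comparable to $r^n$ and $r^{n-2}$, respectively. Thus, $\mathcal{T}$ is bounded and $\mathcal{A}_p(r)$ is comparable to $r^{2-2/p}$. In particular, $\mathcal{A}_p(r)\rightarrow0$ for every $0<p<1$.

\section{Total scalar curvature and the gap question}\label{s5}

In this section, we show that small total scalar curvature makes the volume of a ball almost Euclidean. Let $D\subset T_xM$ be the ball of radius $R$ about $0$. We call a pair $(v,w)\in D\times D$ {\em $\beta$-stretched}, if
$$d(\exp_xv,\exp_xw)>|v-w|+\beta R.$$

\begin{lemma}\label{net}
For every $\delta>0$ there is $\beta=\beta(n,\delta)\in(0,\frac1{10})$ with the following property. If the $\beta$-stretched pairs make up a proportion at most $\beta$ of $D\times D$, then $\Theta(x,\frac R2)\leq1+\delta$.
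\end{lemma}

\begin{proof}
After scaling, we have $R=1$. Fix $0<\tau<\frac1{36}$ with $(1+\tau)^n(1+36\tau)^n\leq1+\delta$, and a maximal $4\tau$-separated set $\{a_1,\dots,a_k\}$ in the closed ball of radius $1-\tau$. Choose $\beta\leq2\tau^2$ with $k^2\beta\tau^{-2n}<1$.

Pick points $v_i$ independently and uniformly in the balls of radius $\tau$ about the $a_i$. For $i\neq j$, the pair $(v_i,v_j)$ is $\beta$-stretched with probability at most $\beta\tau^{-2n}$. So there is a choice for which no such pair is $\beta$-stretched. As $|v_i-v_j|\geq2\tau$, the restriction of $\exp_x$ to $\{v_1,\dots,v_k\}$ is then $(1+\tau)$-Lipschitz. By Theorem~\ref{kirs}, it extends to a $(1+\tau)$-Lipschitz map $\Phi:T_xM\rightarrow M$.

The map $\log_x\circ\,\Phi$ is $(1+\tau)$-Lipschitz and fixes each $v_i$, while every point of $D$ lies within $6\tau$ of some $v_i$. Therefore,
$$|\log_x\Phi(v)-v|\leq18\tau\qquad\text{for all }v\in D.$$
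Let $D'\subset D$ be the closed ball of radius $\frac12+18\tau$ about $0$. If $|w|<\frac12$, the map $v\mapsto w+v-\log_x\Phi(v)$ sends $D'$ to itself. By Brouwer's theorem it has a fixed point $v$, and $\Phi(v)=\exp_xw$. Hence, $B(x,\frac12)\subset\Phi(D')$ and
$$\Vol B(x,\tfrac12)\leq(1+\tau)^n\,\omega_n(\tfrac12+18\tau)^n\leq(1+\delta)\,\omega_n2^{-n}.$$
\end{proof}

\begin{theorem}\label{reg}
For every $\delta>0$ there is $\epsilon=\epsilon(n,\delta)>0$, such that for all $x\in M$ and $r>0$,
$$r^{2-n}\int_{B(x,r)}S\leq\epsilon\quad\Longrightarrow\quad\Theta(x,\tfrac r8)\leq1+\delta.$$
\end{theorem}

\begin{proof}
We may assume $r=1$. Choose $\tau,\delta'\in(0,\frac18)$ with $(1+8\tau)^n(1+\delta')\leq1+\delta$, and let $\beta=\beta(n,\delta')$. Since $\log_x$ is $1$-Lipschitz, for any $y\in M$ we have
$$\fint_{|v|<\tau}d(\exp_xv,y)^{2-n}\ dv\leq\fint_{|v|<\tau}|v-\log_xy|^{2-n}\ dv\leq\fint_{|v|<\tau}|v|^{2-n}\ dv=\frac n2\tau^{2-n}.$$
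By Fubini's theorem, there is a point $z\in B(x,\tau)$ with
$$\int_{B(x,1)}S(y)\ d(z,y)^{2-n}\ dy\leq\frac n2\tau^{2-n}\epsilon.$$
Let $D\subset T_zM$ be the ball of radius $\frac12$ about $0$. Lemma~\ref{jacobi} gives $\fint_D(\sigma_z-1)\leq\tau^{2-n}\epsilon/2\omega_n$. On the other hand,
$$d(\exp_zv,\exp_zw)\leq|v-w|+\int_{[v,w]}(\sigma_z-1).$$
By Lemma~\ref{seg} and Markov's inequality, the proportion of $\beta$-stretched pairs is thus at most $2^{n+1}\beta^{-1}\fint_D(\sigma_z-1)$. This is less than $\beta$ when $\epsilon$ is small in terms of $n$ and $\delta$. Now, Lemma~\ref{net} gives $\Theta(z,\frac14)\leq1+\delta'$, and we conclude
$$\Theta(x,\tfrac18)\leq(1+8\tau)^n\,\Theta(z,\tfrac18+\tau)\leq1+\delta.$$
\end{proof}

Applying this at $o$ along a sequence of radii, we answer the first part of Question~\ref{q}.

\begin{corollary}\label{tot}
If $\liminf_{r\rightarrow\infty}\mathcal{T}(r)<\epsilon(n,\delta)$, then $\Theta_\infty\leq1+\delta$. If this lower limit is zero, then $M$ is isometric to $\mathbb{R}^n$.
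\end{corollary}

\section{The flat radius and averaged curvature decay}\label{s6}

We now turn to Theorem~\ref{introavg}. Until its proof at the end of this section, we fix $p>1$ and $\delta\in(0,1)$, and assume
$$\Theta_\infty>1+\delta.$$
The letter $C$ denotes constants depending only on $n$, $p$ and $\delta$, which may change from line to line. Any further dependence is shown by a subscript.

\subsection{The flat radius}

The following is a version, for volume, of the regularity scales used in the study of Ricci curvature (compare \cite{cn}).

\begin{definition}
The {\em flat radius} at $x\in M$ is
$$\rho(x):=\sup\{r>0\ :\ \Theta(y,r)\leq1+\delta\text{ for all }y\in B(x,r)\}.$$
\end{definition}

\begin{proposition}\label{rho}
We have

(1) $\rho$ is positive, finite and $1$-Lipschitz;

(2) $\Vol B(x,t)\leq2\omega_nt^n$ for $t\leq\rho(x)$;

(3) there is $\Lambda=\Lambda(n,\delta)\geq8$, such that $\Theta(x,\frac12\Lambda\rho(x))>1+\frac\delta2$ for all $x\in M$.
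\end{proposition}

\begin{proof}
Positivity follows from the smoothness of the metric, and finiteness from $\Theta_\infty>1+\delta$. By the monotonicity of $\Theta$, if $r$ satisfies the defining condition at $x$, then any positive $r'\leq r-d(x,x')$ satisfies it at $x'$. This proves (1) and (2).

For (3), note that $\Theta(y,2\rho(x))>1+\delta$ for some $y\in B(x,2\rho(x))$. If $t\geq4\rho(x)$, the inclusion $B(y,t-2\rho(x))\subset B(x,t)$ gives
$$\Theta(x,t)\geq\Big(1-\frac{2\rho(x)}{t}\Big)^n(1+\delta).$$
It suffices to take $\Lambda\geq 8$ with $(1-4/\Lambda)^n(1+\delta)>1+\frac\delta2$.
\end{proof}

Let $\beta=\beta(n,\frac\delta2)$ be as in Lemma~\ref{net}. For a parameter $0<\eta\leq\beta$ and $x\in M$, we define
$$T_x:=\{v\in T_xM\ :\ |v|<\Lambda\rho(x),\ \ 2\eta\rho(x)\leq\rho(\exp_xv)\leq3\eta\rho(x)\},$$
$$N_x:=\{y\in B(x,\Lambda\rho(x))\ :\ \rho>\eta\rho(x)\text{ on the geodesic segment from $x$ to $y$}\}.$$
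The next lemma is the alternative described in the introduction. The factor $\eta^{-2}$ reflects codimension $2$, and it is essential that $C$ does not depend on $\eta$.

\begin{lemma}\label{descent}
For every $x\in M$,
$$1\leq C\eta^{-2}\,\frac{|T_x|}{\rho(x)^n}+C\eta^{-1}\int_{N_x}S(y)\ d(x,y)^{2-n}\ dy.$$
\end{lemma}

\begin{proof}
Put $R=\Lambda\rho(x)$ and $a=\eta\rho(x)$, and let $D\subset T_xM$ be the ball of radius $R$ about $0$. For $v\in D$, define
$$m(v):=\min_{0\leq t\leq1}\rho(\exp_xtv).$$
Since $\rho$ is $1$-Lipschitz, (\ref{convex}) implies
\begin{equation}\label{m}
|m(v)-m(w)|\leq d(\exp_xv,\exp_xw)\leq\int_{[v,w]}\sigma_x.
\end{equation}
Consider the subsets $G=\{m>a\}$ and $E=\{m<2a\}$ of $D$, and the function
$$f:=(\sigma_x-1)\mathbf{1}_G+\mathbf{1}_E.$$
Note that $G$ is open and star-shaped, with $\exp_xG=N_x$.

{\em Step 1.} We claim that if $v\notin E$ and $\int_{[v,w]}f<a$, then $(v,w)$ is not $\beta$-stretched.

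Suppose first that $[v,w]$ leaves $G$. As $m(v)\geq2a$, it then contains a subsegment with $m=2a$ at one end, $m=a$ at the other and $a<m<2a$ in between. In the interior of this subsegment we have $f=\sigma_x$. So (\ref{m}) gives $\int_{[v,w]}f\geq a$, which we have excluded. Therefore, $[v,w]\subset G$ and
$$d(\exp_xv,\exp_xw)\leq|v-w|+\int_{[v,w]}f<|v-w|+a.$$
Since $a\leq\beta R$, the claim follows.

By Proposition~\ref{rho}~(3) and Lemma~\ref{net}, the proportion of $\beta$-stretched pairs exceeds $\beta$. Using the claim, Lemma~\ref{seg} and Markov's inequality, we get
$$\beta<\frac{|E|}{|D|}+\frac{2^{n+1}R}{a}\fint_Df\leq\frac{2^{n+2}\Lambda}{\eta}\fint_Df.$$
Lemma~\ref{jacobi} now yields
\begin{equation}\label{step1}
1\leq C\eta^{-1}\frac{|E|}{|D|}+C\eta^{-1}\int_{N_x}S(y)\ d(x,y)^{2-n}\ dy.
\end{equation}

{\em Step 2.} It remains to compare $E$ with $T_x$. Let $U$ be the set of unit vectors whose rays meet $E$, and let $\mu$ be its spherical measure. Then, $|E|/|D|\leq\mu/n\omega_n$.

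For $u\in U$, the $1$-Lipschitz function $t\mapsto\rho(\exp_xtu)$ starts at $\rho(x)>10a$ and falls below $2a$ at some $t<R$. So it takes values in $[2a,3a]$ on a subset of $[0,R)$ of measure at least $a$. Every $t$ in this subset satisfies $t\geq\rho(x)-3a\geq\frac12\rho(x)$. Hence,
$$|T_x|\geq\mu\,a\,\big(\tfrac12\rho(x)\big)^{n-1}=2^{1-n}\mu\,\eta\,\rho(x)^n.$$
This gives $|E|/|D|\leq C\eta^{-1}\rho(x)^{-n}|T_x|$, which we substitute in (\ref{step1}).
\end{proof}

We have no upper bound for the volume of $B(x,\Lambda\rho(x))$. The sets $N_x$, however, stay away from points of small flat radius, and this limits how much they can overlap.

\begin{lemma}\label{overlap}
For $y\in M$, let $X_y:=\{x\in M:y\in N_x\}$. Then,
$$\int_{X_y}d(x,y)^{2-n}\ dx\leq C_\eta\,\rho(y)^2.$$
\end{lemma}

\begin{proof}
For $x\in X_y$, we have
\begin{equation}\label{compare}
\eta\rho(x)<\rho(y)\leq(1+\Lambda)\rho(x).
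\end{equation}
So $x$ is joined to $y$ by a path of length at most $\ell:=\Lambda\rho(y)/\eta$, along which $\rho\geq b:=\eta\rho(y)/(1+\Lambda)$.

Take a maximal $\frac b4$-separated subset of $\{\rho\geq b\}$, and make it a graph by joining points at distance at most $\frac{3b}4$. The balls of radius $\frac b8$ about the neighbors of a vertex $z$ are disjoint, have volume at least $\omega_n(b/8)^n$ and lie in $B(z,b)$. By Proposition~\ref{rho}~(2), each vertex has at most $2\cdot8^n$ neighbors.

Fix a vertex $z_0$ within $\frac b4$ of $y$. Cutting the above path into pieces of length at most $\frac b4$, we see that $x$ lies within $\frac b4$ of a vertex whose graph distance from $z_0$ is at most $4\ell/b+1$. Since $\ell/b$ depends only on $\eta$ and $\Lambda$, there are at most $C_\eta$ such vertices. It follows that $\Vol X_y\leq C_\eta\,\rho(y)^n$.

This bounds the part of the integral outside $B(y,\rho(y))$. The part inside this ball is at most $C\rho(y)^2$, by Proposition~\ref{rho}~(2) and a sum over dyadic annuli.
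\end{proof}

\subsection{A Hardy type inequality}

We now integrate Lemma~\ref{descent} against a weight. This is the step which requires $p>1$.

\begin{proposition}\label{weight}
Let $H\geq1$ and let $\varphi\geq0$ be a continuous function of compact support. Suppose $A\subset M$ is a Borel set, such that $\varphi(x)\leq H\varphi(y)$ whenever $x\in A$ and $d(x,y)<\Lambda\rho(x)$. Then,
$$\int_A\varphi\,\rho^{-2p}\leq\frac14\int_M\varphi\,\rho^{-2p}+C_H\int_M\varphi\,S^p.$$
\end{proposition}

\begin{proof}
We multiply the inequality of Lemma~\ref{descent} by $\varphi(x)\rho(x)^{-2p}$ and integrate over $A$.

For the first term, note that if $v\in T_x$ and $y=\exp_xv$, then $\rho(x)\geq\rho(y)/3\eta$ and $|v|<\Lambda\rho(y)/2\eta$. So Theorem~\ref{liou} gives
$$\int_A\varphi(x)\,\rho(x)^{-2p-n}\,|T_x|\ dx\leq H\int_M\varphi(y)\Big(\frac{3\eta}{\rho(y)}\Big)^{2p+n}\omega_n\Big(\frac{\Lambda\rho(y)}{2\eta}\Big)^ndy=CH\eta^{2p}\int_M\varphi\,\rho^{-2p}.$$
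For the second term, we exchange the order of integration and use (\ref{compare}) and Lemma~\ref{overlap}. Altogether,
$$\int_A\varphi\,\rho^{-2p}\leq CH\eta^{2p-2}\int_M\varphi\,\rho^{-2p}+C_\eta H\int_M\varphi\,S\rho^{2-2p}.$$
As $p>1$, we can fix $\eta$, depending only on $n$, $p$, $\delta$ and $H$, so that $CH\eta^{2p-2}\leq\frac18$. Young's inequality then gives $C_\eta HS\rho^{2-2p}\leq\frac18\rho^{-2p}+C_HS^p$, completing the proof.
\end{proof}

The weights we have in mind are supported in balls, and the hypothesis of Proposition~\ref{weight} fails near the boundary. To handle that region, we show that fast volume growth forces the flat radius to be small. From now on, we write $r=d(o,\cdot)$ and $B_t=B(o,t)$. Note that
\begin{equation}\label{2t}
\rho\leq2t\ \text{ on }B_t,\qquad\text{whenever }t\geq\rho(o).
\end{equation}

\begin{lemma}\label{area}
For $t\geq\rho(o)$, we have $\operatorname{Area}(\partial B_t)\leq C\int_{B_t}\rho^{-1}$.
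\end{lemma}

\begin{proof}
The distributional Laplacian $\Delta r$ is a nonnegative locally integrable function, and $\operatorname{Area}(\partial B_t)=\int_{B_t}\Delta r$. Integrating by parts against a Lipschitz cutoff function, we obtain for any $x\in M$
\begin{equation}\label{lap}
\int_{B(x,\rho(x)/2)}\Delta r\leq\frac{2}{\rho(x)}\Vol B(x,\rho(x))\leq4\omega_n\,\rho(x)^{n-1}.
\end{equation}

Let $y\in B_t$ and $s=\rho(y)/20$, so that $s\leq t$ by (\ref{2t}). The set $B(y,2s)\cap B_t$ contains a ball of radius $s$. Indeed, we can take its center at distance $s$ from $y$ on the segment to $o$ if $r(y)\geq s$, and at $o$ otherwise. Each $x$ in this ball satisfies $18s\leq\rho(x)\leq22s$, and so $d(x,y)<\rho(x)/2$. Thus,
$$\int_{\{x\in B_t\,:\,d(x,y)<\rho(x)/2\}}\rho(x)^{-n}\ dx\geq22^{-n}\omega_n.$$
We multiply this by $\Delta r(y)$, integrate over $y\in B_t$ and apply Fubini's theorem and (\ref{lap}).
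\end{proof}

\begin{theorem}\label{hardy}
Let $h_R:=\max\{1-r/R,0\}$. There is an exponent $k=k(n,p,\delta)>2p$, such that for all $R>0$,
$$\int_Mh_R^k\,\rho^{-2p}\leq C\int_Mh_R^k\,S^p+CR^{-2p}\Vol B_{\rho(o)}.$$
In particular, $\int_M\rho^{-2p}\leq C\int_MS^p$.
\end{theorem}

\begin{proof}
Write $h=h_R$ and $V=\Vol B_{\rho(o)}$. For $k>2p$ to be chosen, consider the finite quantities
$$I:=\int_{B_R}h^k\rho^{-2p}\qquad\text{and}\qquad Q:=\int_{B_R}h^k(Rh)^{-2p}.$$

{\em Step 1.} We first bound $Q$ by a small multiple of $I$. By the coarea formula, Lemma~\ref{area} and Fubini's theorem,
$$\int_{B_R}h^{k-2p}\leq V+C\int_0^R\Big(1-\frac tR\Big)^{k-2p}\Big(\int_{B_t}\rho^{-1}\Big)dt=V+\frac{CR}{k-2p+1}\int_{B_R}h^{k-2p+1}\rho^{-1},$$
where $C$ does not depend on $k$. We divide by $R^{2p}$ and use $(Rh)^{1-2p}\rho^{-1}\leq(Rh)^{-2p}+\rho^{-2p}$ to get
$$Q\leq R^{-2p}V+\frac{C}{k-2p+1}(Q+I).$$
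Hence, we can fix $k=k(n,p,\delta)$ so large that
\begin{equation}\label{Q}
(2\Lambda)^{2p}Q\leq\frac14I+CR^{-2p}V.
\end{equation}

{\em Step 2.} Let $A=\{x\in B_R:\Lambda\rho(x)\leq\frac12Rh(x)\}$. If $x\in A$ and $d(x,y)<\Lambda\rho(x)$, then $h(y)\geq\frac12h(x)$. So Proposition~\ref{weight} applies with $\varphi=h^k$ and $H=2^k$. On $B_R\setminus A$, we have $\rho^{-1}<2\Lambda(Rh)^{-1}$. Adding the two contributions and using (\ref{Q}),
$$I\leq\frac14I+C\int_Mh^kS^p+(2\Lambda)^{2p}Q\leq\frac12I+C\int_Mh^kS^p+CR^{-2p}V.$$
This is the first claim. The second follows by monotone convergence as $R\rightarrow\infty$.
\end{proof}

We can now prove the main theorem of this section.

\begin{theorem}\label{avg}
For every $p>1$ and $\delta>0$ there is $\epsilon=\epsilon(n,p,\delta)>0$, such that any Cartan-Hadamard $n$-manifold with $\limsup_{t\rightarrow\infty}\mathcal{A}_p(t)<\epsilon$ satisfies $\Theta_\infty\leq1+\delta$. If $\mathcal{A}_p(t)\rightarrow0$, then $M$ is isometric to $\mathbb{R}^n$.
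\end{theorem}

\begin{proof}
We may take $\delta<1$. Suppose $\Theta_\infty>1+\delta$, so that the above results apply. By the hypothesis and (\ref{2t}), there is $t_0\geq\rho(o)$ such that
$$\int_{B_t}S^p\leq\epsilon^p\,t^{-2p}\Vol B_t\leq(4\epsilon)^p\int_{B_t}\rho^{-2p}\qquad\text{for all }t\geq t_0.$$
The weight of Theorem~\ref{hardy} is an average of characteristic functions of balls:
$$h_R^k=\int_0^R\mathbf{1}_{B_t}\ \frac kR\Big(1-\frac tR\Big)^{k-1}dt.$$
Therefore, writing $I(R)=\int_Mh_R^k\,\rho^{-2p}$, we have
$$\int_Mh_R^k\,S^p\leq(4\epsilon)^pI(R)+\frac{kt_0}{R}\int_{B_{t_0}}S^p.$$
Theorem~\ref{hardy} now gives $I(R)\leq C(4\epsilon)^pI(R)+o(1)$ as $R\rightarrow\infty$. If $\epsilon$ is chosen with $C(4\epsilon)^p\leq\frac12$, it follows that $I(R)\rightarrow0$. But $I(R)$ is positive and nondecreasing, which is a contradiction.

Finally, if $\mathcal{A}_p(t)\rightarrow0$, the conclusion holds for every $\delta>0$, and so $\Theta_\infty=1$.
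\end{proof}

\section{The borderline exponent}\label{s7}

When $p=1$, the factor $\eta^{2p-2}$ in the proof of Proposition~\ref{weight} is no longer small, and that argument does not close. We finish with the cases in which we can still conclude flatness. The low dimensional one uses the Gauss-Bonnet theorem on distance spheres, an idea familiar from \cite{gw,ses}.

\begin{corollary}\label{end}
Suppose $\mathcal{A}_1(t)\rightarrow 0$ as $t\rightarrow\infty$. Then, $M$ is flat in each of the following cases:

(1) $\Theta_\infty<\infty$;

(2) $S$ grows at most polynomially and $\mathcal{A}_1(t)=O(t^{-\gamma})$ for some $\gamma>0$;

(3) $n\leq 3$.
\end{corollary}

\begin{proof}
(1) We have $\mathcal{T}(t)=\omega_n\Theta(o,t)\mathcal{A}_1(t)\rightarrow0$, so Corollary~\ref{tot} applies.

(2) If $\sup_{B_t}S=O(t^m)$, then $\fint_{B_t}S^p=O(t^{m(p-1)-2-\gamma})$. This is $o(t^{-2p})$ once $(m+2)(p-1)<\gamma$, so Theorem~\ref{avg} applies with $p$ close to $1$.

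(3) Let $V(t)=\Vol B_t$. We claim that
\begin{equation}\label{gb}
V''(t)\leq n(n-1)\omega_nt^{n-2}+\int_{B_t}S.
\end{equation}
For $n=2$, this follows from the Gauss-Bonnet formula on $B_t$. For $n=3$, let $\nu$ be the unit normal of $\partial B_t$. The second variation of area, the Gauss equation and the Gauss-Bonnet formula on $\partial B_t$ give
$$V'''(t)=8\pi-\int_{\partial B_t}\big(2K(\nu^\perp)+\operatorname{Ric}(\nu,\nu)\big)\leq8\pi+\int_{\partial B_t}S,$$
and (\ref{gb}) follows by integration.

For all large $t$, we have $\int_{B_t}S\leq\omega_n\Theta(o,t)\,t^{n-2}$. Integrating (\ref{gb}) twice and using the monotonicity of $\Theta$, we find
$$\Theta(o,t)\leq1+\frac{\Theta(o,t)}{n(n-1)}+o(1).$$
Thus, $\Theta_\infty<\infty$ and we are in case (1).
\end{proof}

\end{document}
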